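# Melnikov functions of quadratic isochronous centers under piecewise polynomial perturbations: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen, Yang and Zhang counted the zeros of the first order Melnikov function for the quadratic isochronous centers $S_1,\dots,S_4$, perturbed by polynomials of degree $n$ with a jump along $x=0$. We give a short proof of their theorem in which every computation can be checked by hand. One entry has to be corrected: for $S_4$ and $n=2$ the maximal number of zeros is $6$, not $7$. All the other exact values are confirmed, and the bound for $S_4$ with $n\ge3$ is lowered to $5n+5$. For smooth perturbations of $S_4$ the maximal number is exactly $n$.

## 1. Introduction and statement of the main result

The infinitesimal form of Hilbert's 16th problem asks how many limit cycles a polynomial perturbation can create from a period annulus. The same question arises when the perturbation jumps across a line. In both settings the first order answer is a count of zeros of a Melnikov function.

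Quadratic isochronous centers are a natural test case. By Loud's classification [Lo] there are four, each of the form
$$\dot x=-y+ax^2-by^2,\qquad \dot y=x(1+y).$$
They are listed below, with $u=1+y$.

| Name | $(a,b)$ | First integral $H$ | Period annulus |
|---|---|---|---|
| $S_1$ | $(1/2,1/2)$ | $(x^2+y^2)/u$ | $h>0$ |
| $S_2$ | $(1,0)$ | $(x^2+y^2)/u^2$ | $0<h<1$ |
| $S_3$ | $(1/4,0)$ | $(x^2+4u+4)^2/u$ | $h>64$ |
| $S_4$ | $(2,1/2)$ | $(4x^2-2u^2+1)/u^4$ | $-1<h<0$ |

Smooth perturbations were studied by Chicone and Jacobs [CJ] in degree two, and by Li, Li, Llibre and Zhang [LLLZ] in every degree. Piecewise quadratic perturbations without constant terms were treated by Llibre and Mereu [LM] for $S_1$ and $S_2$, with switching line $y=0$, and by Cen, Li and Zhao [CLZ] for $S_4$. For piecewise perturbations of degree $n$, Yang, Zhao and Sui [YZS] found linear bounds for $S_1$ and $S_2$. Cen, Yang and Zhang [CYZ] treated all four centers, and their main theorem is our subject.

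Add $\varepsilon(P^\pm,Q^\pm)$ to the vector field in the half plane $\pm x>0$, where $P^\pm,Q^\pm$ are polynomials of degree at most $n$. Let $L_h^\pm$ be the halves of the periodic orbit $H=h$. Up to a nonvanishing factor depending only on $h$, the first order Melnikov function [LCZ] is
$$M(h)=\sum_\pm\int_{L_h^\pm}u^{-2a-1}\,(P^\pm dy-Q^\pm dx).$$
Let $H_k(n)$ be the largest number of zeros, counted with multiplicity, of a function $M\not\equiv0$ for the center $S_k$.

**Theorem 1.1.**

- (a) $H_1(0)=1$; $H_1(n)=n+3$ for $n=1,2,3$; $H_1(n)=2n$ for $n\ge4$.
- (b) $H_2(n)=n+1$ for $n=0,1$; $H_2(n)=2n+2$ for $n\ge2$.
- (c) $H_3(n)=2n+1$ for $n=0,1,2$; $H_3(n)=2n+2$ for $n\ge3$.
- (d) $H_4(0)=1$; $H_4(1)=4$; $H_4(2)=6$; $H_4(n)\le5n+5$ for $n\ge3$.

**Remark 1.2.** (i) Theorem 1.1 of [CYZ] states $H_4(2)=7$. **That value is incorrect.** The argument there produces seven zeros for the derivative of a weighted Melnikov function, and asserts that the function has as many zeros as this derivative. Rolle's theorem gives only one of the two inequalities. We refer throughout to the arXiv text, and have not been able to consult the journal version.

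(ii) Every other assertion of that theorem is contained in Theorem 1.1. In particular, $5n+5$ is smaller than its bounds $12n+4$ for $n=3,4,5$ and $20n-10-2(1+(-1)^n)$ for $n\ge6$. We do not claim that $5n+5$ is sharp.

For smooth perturbations of $S_4$, the bound $14n+11$ of [LLLZ] was lowered in [CYZ] to $[(5n-5)/2]$ for $n\ge2$. Our formulas give the exact value.

**Theorem 1.3.** If $P^+=P^-$ and $Q^+=Q^-$, the largest number of zeros of $M\not\equiv0$ for $S_4$ is $n$.

The proof starts from one recurrence, which gives the space of Melnikov functions for all four centers. No separate proof of independence of coefficients is then needed. For each of $S_1,S_2,S_3$, a single differential operator reduces the count to that of a polynomial. For $S_4$ with $n=2$, a convexity argument replaces the resultants and Sturm sequences of [CYZ]. For $n\ge3$ we use the argument principle once.

Several ingredients are borrowed. The recurrence appears in [YZS, (2.10)]. Removing logarithms and polynomials by differentiation is the strategy of [LLLZ, CLZ, CYZ]. Counting zeros through a second order operator follows Gavrilov and Iliev [GI], and the use of the argument principle is Petrov's [Pe]. The integrals behind Theorem 1.3 are close to the Chebyshev family of Gasull, Li and Torregrosa [GLT].

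Section 2 contains the common tools. Sections 3–6 prove the four parts of Theorem 1.1, and Section 7 proves Theorem 1.3. One elementary estimate is proved in the Appendix.

## 2. Preliminary results

Let $Z(f)$ be the number of zeros, with multiplicity, of an analytic function on the open interval under consideration, and put $Z(0)=0$. A $d$-dimensional space of such functions contains a nonzero element with $d-1$ prescribed zeros. The space is called *Chebyshev* if no nonzero element has more. We use three classical facts.

- **(R)** (Rolle) $Z(f)\le Z(f')+1$. If $f$ tends to $0$ at an endpoint, then $Z(f)\le Z(f')$.
- **(D)** (Descartes, Laguerre [PS, Part V]) A Laurent polynomial or convergent power series has at most as many positive zeros as its coefficients have sign changes. The function $\kappa\mapsto\int_0^\infty\lambda^\kappa g(\lambda)\,d\lambda$ has at most as many real zeros as $g$ has sign changes.
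- **(P)** (Pólya [Co, Ch. 3]) A $d$-dimensional Chebyshev space has nonvanishing Wronskian. The monic operator $\mathcal L$ of order $d$ that annihilates it satisfies $Z(f)\le Z(\mathcal Lf)+d$.

Let $\mathcal M_n$ be the vector space of the functions $M$. All of them tend to $0$ at the center. Angle brackets denote linear span. Put
$$J_{i,j}=\int_{L_h^+}x^iu^{j-2a-1}\,du .$$

**Lemma 2.1.** We have $\mathcal M_0=\langle J_{0,0},J_{1,-1}\rangle$. For $n\ge1$, the space $\mathcal M_n$ is spanned by

- $J_{0,j}$ for $-1\le j\le n$, and $J_{1,j}$ for $-1\le j\le n-1$;
- $J_{2,0}$, if $n\ge2$;
- $J_{2+1/a,\,-1}$, if $1/a$ is an integer and $n\ge1+1/a$.

Smooth perturbations give exactly the span of the $J_{1,j}$ with $-1\le j\le n-1$.

*Proof.* Since $x=0$ at the ends of $L_h^+$,
$$\int_{L_h^+}x^iu^{j-2a-1}dx=\frac{2a+1-j}{i+1}\,J_{i+1,j-1}.$$
By the symmetry $x\mapsto-x$, the integral of $x^iu^k\,du$ over $L_h^-$ is $(-1)^{i+1}$ times its integral over $L_h^+$. So $\mathcal M_n$ is spanned by the $J_{i,j}$ with $i\ge0$, $j\ge-1$, $i+j\le n$ and $(i,j)\ne(0,-1)$. Smooth perturbations give those with $i$ odd.

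Along an orbit, $xu\,dx=(ax^2-y-by^2)\,du$. Integrating $d(x^{i+2}u^{j-2a})$ therefore gives
$$(ai+j)J_{i+2,j}=(i+2)\big[(b-1)J_{i,j}+(1-2b)J_{i,j+1}+bJ_{i,j+2}\big].$$
This lowers the first index by two without raising the sum of the indices, unless $(i,j)$ is $(0,0)$ or $(1/a,-1)$. The case $(i,j)=(0,-1)$ shows that $J_{0,-1}\in\mathcal M_1$. ∎

The orbits will be labelled by $t\in(1,\infty)$, with the center at $t=1$. We also use
$$\zeta=\sqrt{t^2-1},\quad \tau=\operatorname{arcosh}t,\quad s=\frac1t,\quad r=\frac\zeta t,\quad z=r^2,\quad \eta=1-z=s^2 .$$
Define
$$I_{i,k}=\int_{e^{-\tau}}^{e^\tau}(2tw-1-w^2)^{i/2}w^k\,dw .$$
In the next lemma, $p_k$ stands for some polynomial in $t$ of degree exactly $k$ with the parity of $k$.

**Lemma 2.2.**

1. $I_{i,k}=I_{i,-k-i-2}$.
2. $I_{0,-1}=2\tau$, and $I_{0,k-1}=\frac2k\sinh k\tau=\zeta p_{|k|-1}$ for integers $k\ne0$.
3. $I_{1,-1}=\pi(t-1)$, and $I_{1,k}=\zeta^2p_k$ for integers $k\ge0$.
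4. $I_{2m,-m-1}=\tau p_m+\zeta\tilde p$, where the polynomial $\tilde p(t)$ has degree less than $m$ and the parity of $m-1$.
5. $I_{2,-1}=2t\zeta-2\tau$ and $I_{3,-1}=\frac\pi2(t-1)^2(t+2)$.

*Proof.* Substitute $w\mapsto1/w$ for (1), $w=e^\xi$ for (2) and (4), and $w=t+\zeta\cos\xi$ for (3). For (5) use $I_{i+2,-1}=2tI_{i,0}-I_{i,-1}-I_{i,1}$, together with $I_{1,0}=\frac\pi2\zeta^2$ and $I_{1,1}=\frac\pi2t\zeta^2$. ∎

From now on we rescale each $J_{i,j}$ freely by a nonzero constant.

## 3. Zeros of $M(h)$ for system $S_1$

With $t=1+h/2$, the orbit is $x^2=2tu-1-u^2$, so $J_{i,j}=I_{i,j-2}$. Lemmas 2.1 and 2.2 give the following.

**Proposition 3.1.** We have $\mathcal M_0=\langle\zeta,\zeta^2\rangle$. For $n\ge1$ put $m=\max(2,n-1)$ and $e=\min(2,n-1)$. Then $\mathcal M_n$ consists of all functions
$$(t-1)f_1(t)+\zeta f_2(t)+\tau f_3(t),$$
where the $f_i$ are polynomials with $\deg f_1,\deg f_2<m$ and $\deg f_3\le e$. Its dimension is $2m+e+1$.

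*Proof of Theorem 1.1(a).* The case $n=0$ is clear. For $n\ge1$, differentiating $m+1$ times in $t$ removes $f_1$ and the factor $\tau$. Thus
$$M^{(m+1)}=\zeta^{-2m-1}f(t)$$
with $f$ a polynomial. Near $t=\infty$, $M$ is $f_3(t)\log t$ plus a Laurent series of degree at most $m$. Hence $M^{(m+1)}=O(t^{e-m-1})$, and so $\deg f\le m+e$.

Since $M$ vanishes at $t=1$, (R) gives $Z(M)\le 2m+e=\dim\mathcal M_n-1$. Therefore $H_1(n)=2m+e$. ∎

## 4. Zeros of $M(h)$ for system $S_2$

With $z=h$ and $u=tw$, the orbit is $x^2=2tw-1-w^2$, so $J_{i,j}=t^{j-2}I_{i,j-3}$.

**Proposition 4.1.** We have $\mathcal M_0=\langle r,r^2\rangle$ and $\mathcal M_1=\langle r,r^2,r^3\rangle$. For $n\ge2$, a basis of $\mathcal M_n$ is formed by the $2n+3$ functions
$$z,\quad\tau,\quad\eta\tau,\qquad r\eta^k,\quad 1-s^{2k+1}\qquad(2-n\le k\le1).$$

*Proof.* Lemma 2.2 gives, up to constant factors,
$$J_{0,-1}=r(4-\eta),\quad J_{0,0}=J_{0,1}=r,\quad J_{0,2}=\tau,\quad J_{2,0}=r-\eta\tau,$$
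$$J_{1,-1}=J_{1,0}=z,\quad J_{1,1}=1-s,\quad J_{3,-1}=3z-2(1-s^3).$$
For $j\ge3$, $J_{0,j}/r$ is a polynomial in $1/\eta$ of degree exactly $j-2$. For $j\ge2$, $J_{1,j}$ is a combination of $1-t,1-t^3,\dots,1-t^{2j-3}$ in which the last function occurs. Now apply Lemma 2.1. ∎

*Proof of Theorem 1.1(b).* The cases $n=0,1$ are clear. For $n\ge2$, apply $s\,d^2/dz^2$ to the basis, and recall that $t^2=1+\zeta^2$ and $d\tau/dz=1/(2r\eta)$.

The function $z$ is annihilated, and $1-s^{2k+1}$ becomes a multiple of $t^{2-2k}$. The remaining functions become combinations of $\zeta^{-3}t^{2l}$ with $0\le l\le n+1$. So $s\,d^2M/dz^2$ is a Laurent polynomial in $\zeta$ with exponents among
$$-3,\ -1,\ 0,\ 1,\ \dots,\ 2n-1 .$$
By (D) it has at most $2n+1$ positive zeros. By (R), $Z(M)\le2n+2=\dim\mathcal M_n-1$. ∎

## 5. Zeros of $M(h)$ for system $S_3$

With $t=\sqrt h/8$ and $u=w^2$, the orbit is $x^2=4(2tw-1-w^2)$, so $J_{i,j}=I_{i,2j-2}$. Lemmas 2.1 and 2.2 give the following.

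**Proposition 5.1.** We have $\mathcal M_0=\langle\zeta,t\zeta^2\rangle$ and $\mathcal M_1=\langle t-1,\,t\zeta^2,\,\zeta,\,\zeta^3\rangle$. For $n\ge2$, a basis of $\mathcal M_n$ is
$$t-1,\quad t\zeta^2,\quad t\tau,\quad \zeta,\ \zeta^2,\ \dots,\ \zeta^{2n-1},$$
together with $t^3\tau$ when $n\ge5$.

*Proof of Theorem 1.1(c).* The case $n=0$ holds because $t\zeta$ has positive derivative. For $n\ge1$ let
$$\mathcal D=t^2\,\frac{d}{dt}\,\frac1t\,\frac{d^2}{dt^2}.$$
This operator annihilates $1,t,t^3$, and $Z(M)\le Z(\mathcal DM)+2$ by (R). Moreover,
$$\mathcal D\zeta^k=k(k-1)(k-3)\zeta^{k-2}+2k(k-2)(k-3)\zeta^{k-4}+k(k-2)(k-4)\zeta^{k-6},\tag{5.1}$$
$$\mathcal D(t\tau)=-2\zeta^{-1}+3\zeta^{-3}+3\zeta^{-5},\qquad \mathcal D(t^3\tau)\in\langle\zeta,\zeta^{-1},\zeta^{-3},\zeta^{-5}\rangle .$$
So $\mathcal DM$ is a Laurent polynomial in $\zeta$, with exponents among

- $-5,-3$, if $n=1$;
- $-5,-3,-1,0$, if $n=2$;
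- $-5,-3,-1,0,1,\dots,2n-3$, if $n\ge3$.

By (D), $Z(M)$ is at most $3$, $5$ and $2n+2$ respectively. This equals $\dim\mathcal M_n-1$, except for $n=3,4$.

It remains to find $2n+2$ zeros for $n=3,4$. By the formulas above, $\mathcal D\mathcal M_3$ has the basis
$$\zeta^{-5},\quad\zeta^{-3},\quad\zeta^{-1},\quad1,\quad3\zeta+2\zeta^3,\quad\zeta^2 .$$
For $n=4$ one adds $5\zeta^3+4\zeta^5$ and $\zeta^4$. Elements of $\mathcal M_n$ are power series in $\zeta$, and the kernel of $\mathcal D$ in $\mathcal M_n$ contains functions of orders $2$ and $4$. By (5.1), we can therefore choose $f_k=\zeta^k+O(\zeta^{k+1})$ in $\mathcal M_n$, for $1\le k\le2n+2$, so that each $\mathcal Df_k$ is a multiple of a listed function.

Again by (5.1), as $\zeta\to\infty$ we have $f_{2n+1}\sim c\,\zeta^{2n-1}$ with $c>0$, while $f_{2n+2}=O(\zeta^{2n-2})$. For large $C$, the function $f_{2n+1}-Cf_{2n+2}$ is thus positive near $0$ and near $\infty$, and negative somewhere between. Add successively much smaller multiples of $f_{2n},\dots,f_1$ with alternating signs. This creates $2n$ further zeros near $\zeta=0$. ∎

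## 6. Zeros of $M(h)$ for system $S_4$

### 6.1 Expression of $M(h)$

Put $z=1+h$ and $v=u^{-2}$. The orbit becomes the circle $(2xv)^2+(v-1)^2=r^2$, so
$$J_{i,j}=\int_{1-r}^{1+r}\big(r^2-(v-1)^2\big)^{i/2}v^{1-i-j/2}\,dv .\tag{6.1}$$
In this section primes denote $d/dz$, and $\theta=z\,d/dz$. Substituting $v=1+r\xi$ gives
$$(2\theta-2+\tfrac j2)J_{i,j}=(i+\tfrac j2-1)J_{i,j+2},\tag{6.2}$$
$$J_{1,j}=\frac\pi2\,z\sum_{k\ge0}\frac{(j/2)_{2k}}{4^k\,k!\,(k+1)!}\,z^k=\frac\pi2\,z\;{}_2F_1\big(\tfrac j4,\tfrac j4+\tfrac12;2;z\big).\tag{6.3}$$
Let $U=\frac2\pi J_{1,1}$ and $V=\frac2\pi J_{1,-1}$; both are positive. By (6.2) and the hypergeometric equation,
$$4zV'=5V-U,\qquad z\eta U''=\tfrac3{16}U,\qquad \mathcal KV=0,\tag{6.4}$$
where $\mathcal Kf=z\eta f''+zf'-\frac{15}{16}f$.

Introduce $\sigma$ by $s=1-2\sigma^2$. Then $r=2\sigma\sqrt{1-\sigma^2}$ and $\sqrt{1\pm r}=\sqrt{1-\sigma^2}\pm\sigma$. The functions $A_k=(1+r)^{k/2}-(1-r)^{k/2}$ satisfy
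$$A_3=6\sigma-4\sigma^3,\qquad A_5=10\sigma-8\sigma^5 .$$
Up to constant factors, $J_{0,-1}=A_5$, $J_{0,1}=A_3$, $J_{0,0}=J_{0,2}=r$, $J_{1,0}=z$ and $J_{2,0}=r-\eta\tau$. Hence
$$\mathcal M_0=\langle r,V\rangle,\qquad \mathcal M_1=\langle r,z,A_3,A_5,V\rangle,\qquad \mathcal M_2=\langle r,z,\eta\tau,A_3,A_5,U,V\rangle .$$
These generators are independent. Those odd in $r$ are distinguished by their singularities at $\eta=0$, and the even ones by (6.3). So it suffices to prove upper bounds.

### 6.2 Zeros of $M(h)$ for $n=0,1$

**Proposition 6.1.** $H_4(0)=1$ and $H_4(1)=4$.

*Proof.* The function $W=(VM'-V'M)/\eta$ tends to $0$ as $z\to0$, and $W'=V\,\mathcal KM/(z\eta^2)$. Applying (R) to $M/V$ and then to $W$ gives $Z(M)\le Z(\mathcal KM)+1$. We compute
$$\mathcal Kr=-\frac{4+3z}{16r},\quad \mathcal Kz=\frac z{16},\quad \mathcal KA_3=-\frac38\Big(\frac1\sigma+4\sigma\Big),\quad \mathcal KA_5=-\frac58\Big(\frac1\sigma+2\sigma\Big).$$
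The first formula settles $n=0$. For $n=1$,
$$r\,\mathcal KM=c_1(4+3r^2)+\tfrac12c_2\big(\sqrt{1+r}+\sqrt{1-r}\big)+c_3r\big(\sqrt{1+r}-\sqrt{1-r}\big)+c_4r^3 .$$
The only Taylor coefficients that can be nonzero are those of $1,r^2,r^3$ and $r^{2k}$ with $k\ge2$. They are
$$4c_1+c_2,\qquad 3c_1-\tfrac18c_2+c_3,\qquad c_4,\qquad \tbinom{1/2}{2k-1}\Big(2c_3-c_2+\frac{3c_2}{4k}\Big).$$
The binomial coefficient is positive and the last factor is monotone in $k$. So there are at most four sign changes.

Four changes would force, up to an overall sign, the pattern $+,-,+,-,+$. In particular $4c_1+c_2>0$, $c_2<0$ and $2c_3>c_2$. But then the second coefficient equals
$$\tfrac34(4c_1+c_2)+\tfrac12(2c_3-c_2)-\tfrac38c_2>0,$$
a contradiction. Thus $Z(\mathcal KM)\le3$ by (D). ∎

### 6.3 Zeros of $M(h)$ for $n=2$

Write $\mathcal M_2=\mathcal E\oplus\langle B_0,B_1\rangle$, where
$$\mathcal E=\langle r,z,\eta\tau,A_3,A_5\rangle,\qquad B_0=U-\tfrac34V,\qquad B_1=U+3V .$$
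With $F=V/z$, (6.4) gives
$$\eta B_0''=\tfrac{15}{64}F,\qquad \eta B_1''=-\tfrac{15}4\,\theta F .\tag{6.5}$$
Define
$$\mathcal Gf=(z^{3/2}\eta f'')'',\qquad \mathcal Tf=z^{5/4}\eta\,(z^{1/4}\mathcal Gf)' .$$
The kernel of $\mathcal G$ is $\langle1,r,z,\eta\tau\rangle$. The kernel of $\mathcal T$ also contains the function $\phi\sim\frac{16}{45}z^{9/4}$ with $\eta\phi''=z^{1/4}$.

As $f$ runs through $\langle A_3,A_5\rangle$, differentiation shows that

- $f'$ runs through $\langle(1-s)^{-1/2},(1-s)^{1/2}\rangle$;
- $z^{3/2}\eta f''$ runs through $(1+s)^{3/2}\langle s,s^2\rangle$;
- $\mathcal Gf$ runs through $s^{-3}(1+s)^{-1/2}\langle4+2s-5s^2,\ 6s^2+7s^3\rangle$;
- $\mathcal Tf$ runs through $\langle g,\rho g\rangle$, where
$$q=12+6s-5s^2,\qquad g=\frac{\zeta q}{\sqrt{1+s}},\qquad \rho=\frac2{s^2}+\frac{2-s}q .$$

Applying $\mathcal T$ termwise to (6.5) gives, for a constant $c>0$,
$$\mathcal TB_0=-c\,\eta\psi,\qquad \mathcal TB_1=16c\,z\eta\psi',$$
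where
$$\psi=\sum_{l\ge0}\psi_lz^l,\qquad \psi_l=\frac{\Gamma(l+\frac14)\Gamma(l+\frac34)}{l!\,(l+1)!}\big(l+\tfrac12\big)\big(l+\tfrac32\big).$$
The following lemma is proved in the Appendix.

**Lemma 6.2.** We have $\rho'>0$ on $[0,1)$. On $(0,1)$,
$$\frac{d^2}{d\rho^2}\,\frac{\eta\psi}g>0>\frac{d^2}{d\rho^2}\,\frac{z\eta\psi'}g .$$

**Proposition 6.3.** $H_4(2)=6$.

*Proof.* **Step 1: removing $\mathcal E$.** Let $f\in\mathcal E\oplus\langle1\rangle$. Then $\mathcal Tf\in\langle g,\rho g\rangle$ has at most one zero, and $z^{1/4}\mathcal Gf\to0$ as $z\to0$. By (R), $Z(\mathcal Gf)\le1$. Hence $Z(f)\le5$, and $Z(f)\le4$ if $f\in\mathcal E$.

So both $\mathcal E$ and $\mathcal E\oplus\langle1\rangle$ are Chebyshev. Let $\mathcal L$ be the monic operator of order $5$ annihilating $\mathcal E$. Then $\mathcal L1$ has no zeros, and we put
$$\mathcal Nf=\frac{\mathcal Lf}{\mathcal L1},\qquad N_0=\mathcal NB_0,\qquad N_1=\mathcal NB_1 .$$
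By (P), it suffices to show that $N_1>0$ and $(N_0/N_1)'\ne0$ on $(0,1)$.

**Step 2: the end $z=0$.** The space $\mathcal E$ has a basis with leading exponents $\frac12,1,\frac32,\frac52,\frac72$. The first three come from $r$, $z$ and $\eta\tau-r$. The last two arise because $\mathcal T$ lowers the other exponents by $2$, and $\langle g,\rho g\rangle$ has exponents $\frac12,\frac32$.

Let $\chi$ be the monic polynomial with these five roots. Then $\mathcal Nz^p\sim\chi(p)z^p/\chi(0)$ whenever $\chi(p)\ne0$. Now $B_0=\frac14z+\frac{15}{128}z^2+\cdots$, $B_1=4z+O(z^3)$ and $\chi(0)<0<\chi(2)$. Hence
$$N_0\sim-c_0z^2\ \ (c_0>0),\qquad \mathcal N\phi\sim c_1z^{9/4}\ \ (c_1\ne0),\qquad N_1=O(z^3).\tag{6.6}$$

**Step 3: convexity.** The seventh order operator $f\mapsto\frac{d^2}{d\rho^2}(\mathcal Tf/g)$ annihilates $\mathcal E$. It is therefore a regular second order operator applied to $\mathcal Nf$. That second order operator annihilates $1$ and $X=\mathcal N\phi/c_1$. Consequently $X'>0$, and
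$$\frac{d^2}{d\rho^2}\,\frac{\mathcal Tf}g=\omega\,\frac{d^2\,\mathcal Nf}{dX^2}$$
for a function $\omega$ without zeros.

By Lemma 6.2, $d^2N_0/dX^2$ and $d^2N_1/dX^2$ have the same constant sign. By (6.6), $N_0\to0$ and $N_0/X\to-\infty$ as $X\to0$, so this sign is positive. Both functions vanish at $X=0$. Hence $N_0/X$ and $N_1/X$ have positive derivatives. Since $N_1/X\to0$ as $X\to0$, we get $N_1>0$.

It remains to prove that $N_0<0$. For then the quotient $N_0/N_1=(N_0/X)/(N_1/X)$ has positive derivative. As $N_0/X$ increases, it is enough to find a negative limit for $N_0$ at $z=1$.

**Step 4: the end $z=1$.** Put $k=\pi\sqrt2/4$. Note that $U'={}_2F_1(\frac14,\frac34;1;z)$ and $V'={}_2F_1(-\frac14,\frac14;1;z)$. Gauss's formulas at $z=1$ give
$$kU(1)=\tfrac43,\quad kV(1)=\tfrac{16}{15},\quad kV'(1)=1,\quad kU'=\tfrac14\log\tfrac{64}\eta+o(1).$$
By (6.5), $kB_0''=\frac1{4\eta}+\frac1{64}+O(\eta\log\eta)$. Therefore
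$$kB_0=\frac8{15}-\frac\eta4\log\frac{64}\eta+\frac\eta2+\frac{\eta^2}{128}+O(\eta^3\log\eta).$$
Also $\eta\tau=\frac\eta2\log\frac4\eta-\frac{\eta^2}4+O(\eta^3)$ and $r=1-\frac\eta2-\frac{\eta^2}8+O(\eta^3)$. Combining these expansions,
$$kB_0+\tfrac12\eta\tau-\tfrac{15}{16}r+\big(\tfrac{31}{32}-\log2\big)z=\tfrac{271}{480}-\log2+E,\qquad E=O(\eta^3\log\eta).$$
Thus $kN_0=\frac{271}{480}-\log2+\mathcal NE$.

Let $f\in\mathcal E\oplus\langle1\rangle$ have the same $5$-jet as $E$ at a point $z$. Then $\mathcal NE(z)=f(0)$. The space $\mathcal E\oplus\langle1\rangle$ has a basis with leading terms
$$1,\quad\eta\log\eta,\quad\eta,\quad\eta^{3/2},\quad\eta^2,\quad\eta^{5/2}.$$
All our expansions converge and may be differentiated termwise. By Cramer's rule, the coordinates of $f$ in this basis are $O(\eta^{1/2})$ up to powers of $\log\eta$. Hence $\mathcal NE\to0$, and
$$kN_0\to\tfrac{271}{480}-\log2<0 .$$
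This proves $Z(M)\le6=\dim\mathcal M_2-1$. ∎

### 6.4 Zeros of $M(h)$ for $n\ge3$

**Proposition 6.4.** $H_4(n)\le5n+5$ for $n\ge3$.

*Proof.* We regard $M$ as an analytic function of $\sigma$ on $(-1/\sqrt2,1/\sqrt2)$ and continue it to the upper half plane. Note that
$$\theta=\frac{\sigma(1-\sigma^2)}{2s}\,\frac d{d\sigma}.$$
By (6.2), each generator in Lemma 2.1 other than $r$, $z$ and $r-\eta\tau$ is a polynomial in $\theta$ applied to one of $A_5$, $V$, $J_{0,4}=2\tau$ and $J_{1,2}=2\pi\sigma^2$. Hence
$$M=R(\sigma)+p(\theta)V+\ell(z)\tau+r\,R_1(z).$$
Here $p$ is a polynomial of degree at most $m=[n/2]$, and $\ell$ has degree at most one. The functions $R$ and $R_1$ are real and rational, with finite poles only where $s=0$. The term $R$ collects the generators with $i+j$ odd.

The continuation is explicit. We have
$$\tau=\log\frac{\sqrt{1-\sigma^2}+\sigma}{\sqrt{1-\sigma^2}-\sigma},$$
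and substituting $\sqrt v=\sqrt{1-\sigma^2\xi^2}\pm\sigma\xi$ in (6.1) gives
$$V=\frac{16}\pi\sigma^2\int_0^1(1-2\sigma^2\xi^2)\sqrt{1-\xi^2}\,\sqrt{1-\sigma^2(1+\xi^2)}\;d\xi .$$

*Singular points.* The equation $\mathcal Kf=0$ is Fuchsian. So at $\pm1/\sqrt2$, $\pm1$ and $\infty$, the function $M$ is asymptotic to a constant times a power, possibly multiplied by a logarithm. It is $O(\sigma^5)$ at infinity. It is bounded at $\pm1$, where $z=0$ and $\mathcal K$ has exponents $0,1$.

In (6.1) we have $r^2-(v-1)^2\le2v$ and $v\ge s^2/2$. Thus each generator is $O(s^{3-n})$ at $\pm1/\sqrt2$. In particular, $s^{n-3}R$ is a polynomial in $\sigma$ of degree at most $2n-1$.

*The intervals $|\sigma|>1$.* Here $r$, $\tau$ and $V$ are purely imaginary. So $\operatorname{Re}M=R$ has at most $2n-1$ zeros on the two intervals together.

*The intervals $1/\sqrt2<|\sigma|<1$.* On each of these, $\eta$ runs monotonically through $(0,1)$, $r$ is real, and $\operatorname{Im}\tau$ is constant. The function $\operatorname{Im}V$ solves $\mathcal Kf=0$ and vanishes at $\eta=0$. It is therefore a multiple of
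$$\tilde V=\sum_{l\ge2}\frac{\Gamma(l-\frac54)\Gamma(l-\frac34)}{l!\,(l-2)!}\,\eta^l .$$
The operator $\theta$ acts on Taylor coefficients in $\eta$ by $c_l\mapsto lc_l-(l+1)c_{l+1}$. By induction on $m$, the coefficients of $p(\theta)\tilde V$ for $l\ge2$ have the form
$$\frac{\Gamma(l-\frac54)\Gamma(l-\frac34)}{l!\,(l+m-2)!}\,\tilde p(l),\qquad\deg\tilde p\le m .$$
The term $\ell(z)\tau$ affects only $l=0,1$. By (D), $\operatorname{Im}M$ has at most $m+2$ zeros on each interval.

*The count.* Follow the boundary of a large upper half disc, indented at $\pm1/\sqrt2$, at $\pm1$ and at the real zeros of $M$. On an interval where $f=\operatorname{Re}M$ or $f=\operatorname{Im}M$, the argument of $M$ increases by at most $\pi(Z(f)+1)$. Indentations at zeros only lower this increase.

The middle interval contributes at most $-\pi(Z(M)+1)$, since $M$ also vanishes at $\sigma=0$. The total increase is nonnegative, so
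$$Z(M)+1\le\underbrace{5+2(n-3)}_{\text{arcs}}+\underbrace{(2n-1)+2}_{|\sigma|>1}+\underbrace{2(m+3)}_{1/\sqrt2<|\sigma|<1}\le5n+6 .\qquad∎$$

Propositions 6.1, 6.3 and 6.4 prove Theorem 1.1(d).

## 7. Zeros of $M(h)$ for system $S_4$ in the smooth case

*Proof of Theorem 1.3.* For $n=0$, $M$ is a multiple of $V>0$. Let $n\ge1$. By Lemma 2.1, $M=\sum_{j=-1}^{n-1}c_jJ_{1,j}$. By (6.3), for $k\ge1$ the coefficient of $z^{k+1}$ in $M$ is a positive multiple of
$$\sum_{j\ne0}c_j\,(j/2)_{2k}=\int_0^\infty\lambda^{2k-1}e^{-\lambda}\sum_{j\ne0}\frac{c_j}{\Gamma(j/2)}\,\lambda^{j/2}\,d\lambda .$$
The sum under the integral has $n$ terms, so it changes sign at most $n-1$ times. By (D), the same holds for these coefficients, and they all vanish only if $c_j=0$ for every $j\ne0$.

The coefficient of $z$ adds at most one sign change. Hence $Z(M)\le n$, and the $n+1$ generators are independent. ∎

## Appendix. Proof of Lemma 6.2

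Put $Y=\zeta^2=s^{-2}-1$ and $\vartheta=Y\,d/dY=-\frac12s(1-s^2)\,d/ds$. Define
$$\delta=\vartheta\log\frac q{\sqrt{1+s}},\qquad \kappa=-\vartheta\log\frac{d\rho}{dY}.$$

**The algebraic factors.** We claim that
$$0\le\delta\le\tfrac1{12},\qquad|\vartheta\delta|\le\tfrac1{12},\qquad0\le\kappa\le\tfrac1{12}.\tag{A.1}$$
On $[0,1]$ we have $q\ge12$ and $-4\le q_s\le6$. Direct differentiation gives $\delta=s^2(1-s)\lambda$, where
$$\lambda=\frac{14+15s}{4q},\qquad \frac{\lambda_s}\lambda=\frac{96+140s+75s^2}{(14+15s)q}\in(0,1).$$
So $\delta\le\frac4{27}\lambda(1)=\frac{29}{351}<\frac1{12}$, and
$$\frac{\vartheta\delta}\delta=s^2-1+\frac{s(1+s)}2\Big(1-(1-s)\frac{\lambda_s}\lambda\Big)\in[-1,1].$$
Next, $d\rho/dY=2+\mu$, where
$$\mu=\frac{s^3(24-20s+5s^2)}{2q^2}\in\big[0,\tfrac1{12}\big],\qquad \frac{s\mu_s}\mu=3-\frac{s(20-10s)}{24-20s+5s^2}-\frac{2sq_s}q\in(0,4).$$
Hence $\rho'>0$, and $\kappa=\dfrac{(1-s^2)\,s\mu_s}{2(2+\mu)}$ lies in $[0,\mu]$. This proves (A.1).

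**The function $\psi$.** Write
$$\psi_l=\frac{\Gamma(l+\frac14)\Gamma(l+\frac34)}{\Gamma(l+\frac12)^2}\cdot\frac{\Gamma(l+\frac12)\Gamma(l+\frac32)}{\Gamma(l+1)^2}\cdot\Big(1+\frac1{2(l+1)}\Big).$$
Euler's product gives
$$\frac{\Gamma(x-c)\Gamma(x+c)}{\Gamma(x)^2}=\prod_{k\ge0}\Big(1+\frac{c^2}{(x+k-c)(x+k+c)}\Big).$$
Moment sequences of positive measures on $[0,1]$ include $1$ and $1/(l+\alpha)$ for $\alpha>0$. They are closed under sums, products and limits. Thus $\psi_l=\int\xi^l\,d\nu(\xi)$ for such a measure $\nu$, with
$$\nu(\{1\})=\lim\psi_l=1,\qquad\int_{[0,1)}\xi\,d\nu=\psi_1-1=\frac{45\sqrt2\,\pi}{128}-1<0.57 .$$
Put $p=1/(1+(1-\xi)Y)$, so that $0<p\le1$ and $\vartheta p=-p(1-p)$. Then
$$\eta\psi=\int p\,d\nu,\qquad z\eta\psi'=Y\int\xi p^2\,d\nu .$$

**The two inequalities.** Both functions in the lemma have the form $Y^{\pm1/2}w\sqrt{1+s}/q$. With $\gamma=\pm\frac12-\delta$, the second derivative of such a function with respect to $\rho$ has the sign of
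$$\big[\vartheta^2w+(2\gamma-1+\kappa)\vartheta w\big]+\big(\gamma^2-\gamma+\kappa\gamma-\vartheta\delta\big)w .\tag{A.2}$$

For $\eta\psi/g$ we have $\gamma=-\frac12-\delta$ and $w=\int p\,d\nu$. The bracket is
$$\int p(1-p)(2-2p-2\gamma-\kappa)\,d\nu\ge0 .$$
By (A.1), the coefficient of $w$ is at least $\frac34-\frac7{144}-\frac1{12}>0$. So (A.2) is positive.

For $z\eta\psi'/g$ we have $\gamma=\frac12-\delta$ and $w=\int\xi p^2\,d\nu\ge1$. The coefficient of $w$ is at most
$$-\tfrac14+\tfrac1{144}+\tfrac1{24}+\tfrac1{12}=-\tfrac{17}{144}.$$
The bracket is the integral of $2p^2(1-p)(2-3p+2\delta-\kappa)$ against $\xi\,d\nu$. This integrand vanishes at $\xi=1$. Elsewhere it is at most
$$6\cdot p(1-p)\cdot p\big(\tfrac{13}{18}-p\big)\le\tfrac64\big(\tfrac{13}{36}\big)^2<\tfrac15 .$$
So (A.2) is less than $\frac{0.57}5-\frac{17}{144}<0$. ∎
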